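\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title[Measure-valued solutions in several dimensions]
{Radon measure-valued solutions of flux saturated scalar conservation laws in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Cauchy problem for a scalar conservation law with bounded Lipschitz flux is well posed in any space dimension $d$, in a class of signed Radon measure-valued entropy solutions. This holds for every such flux if the singular part of the datum is carried by a set of $\sigma$-finite $(d-1)$-dimensional measure, and for every initial measure if the flux is constant near $\pm\infty$. Solutions are selected by a compatibility condition and contract in total variation. For $d\ge2$ both assumptions are sharp: arbitrarily close to either of them there are problems with a continuum of nonnegative function-valued entropy solutions. We also show that the Liu--Pierre uniqueness theorem for source solutions fails for $d\ge2$.
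\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the problem
$$
\begin{cases}
u_t+\dv H(u)=0&\text{in }\R^d\times(0,T)=:S\\
u=u_0&\text{in }\R^d\times\{0\},
\end{cases}\leqno{(CL)}
$$
where $d\ge1$, $u_0$ is a signed Radon measure and
$$
H\in W^{1,\infty}(\R;\R^d).\leqno{(A_0)}
$$
We prove well-posedness under either of two further assumptions. The first concerns only the singular part of the datum:
$$
\text{$u_{0s}$ is concentrated on a Borel set $E$ which is $\sigma$-finite for $\Hs^{d-1}$.}\leqno{(A_1)}
$$
The second concerns only the flux:
$$
\text{for some $\kappa>0$, $H$ is constant in $(-\infty,-\kappa]$ and in $[\kappa,\infty)$.}\leqno{(A_2)}
$$
The set $E$ may be dense and need not be rectifiable.

For $d=1$, Liu and Pierre \cite{LP} proved that a nonnegative finite measure is the initial trace of at most one nonnegative function-valued entropy solution. Demengel and Serre \cite{DS} studied solutions whose singular part persists, and noticed that they are not unique. The closest work to ours is that of Bertsch, Smarrazzo, Terracina and Tesei \cite{BSTT1,BSTT2,BSTT3}. They restored uniqueness by a \emph{compatibility condition}, which requires the regular part $u_r$ to take the boundary value $\pm\infty$, in the sense of \cite{BLN,O}, on both sides of each Dirac mass. In \cite{BSTT3} they proved well-posedness when $d=1$, $(A_0)$ holds and $u_{0s}$ is a finite sum of signed Dirac masses; see \cite{BSTT4,BSTT5} for later results, also on the line.

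Much less is known for $d\ge2$. The multidimensional Burgers equation is well posed in $L^1$ \cite{SS}, but Serre \cite{Se} found obstructions for measure data, including the Dirac mass. We are not aware of a well-posedness theory for solutions with singular parts in several dimensions.

The method of \cite{BSTT3} cuts the line at the singular points and restarts finitely many times. If $d\ge2$, the singular set need not separate the space, $u_r$ need not have traces on it, and its points lose their mass at a continuum of different times. We therefore express the condition ``$u_r=+\infty$ where $u_s>0$'' by comparison. We require that the excess $[v-u_r]_+$ of a subsolution $v$ is never fed from the set where $u_s>0$, even if $v$ has a source there (Definition \ref{compat}). Testing against nonconstant functions is an idea familiar from integral solutions \cite{Be} and adapted entropies \cite{AKR,AP}. On hypersurfaces our condition is equivalent to the condition of \cite{BSTT2,BSTT3}, imposed in the normal direction (Theorem \ref{hyper}).

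For arbitrary data, compatible entropy solutions satisfy a local contraction principle in total variation at positive times (Theorem \ref{comp}). Our main result, Theorem \ref{main}, states that under $(A_1)$ or $(A_2)$ there is exactly one of them.

The two existence proofs are different. Under $(A_1)$ we solve, by monotone limits of Kru\v zkov solutions, a Dirichlet problem with data $\pm\infty$ on compact sets of finite $\Hs^{d-1}$ measure. Such sets release mass at a bounded rate, so these problems can be chained over short time steps. Under $(A_2)$ there is no such bound. We treat $u_s$ as a reservoir which feeds $u_r$ through a penalization term, and prove that the approximations form a Cauchy sequence by averaging over time shifts. Neither proof uses any nondegeneracy of $H$.

For $d\ge2$ the two assumptions cannot be weakened, in the following sense. Uniqueness fails if $\Hs^{d-1}$ is replaced in $(A_1)$ by a Hausdorff measure with any gauge $r^{d-1}\omega(r)$, $\omega(0^+)=0$. It also fails if $(A_2)$ is replaced by any rate of decay of $H$ at infinity (Theorem \ref{nonu}). In these examples the flux is real analytic and the solutions are nonnegative \emph{functions} for $t>0$, so no condition on the singular part can distinguish them. For unbounded Lipschitz fluxes this happens already for a Dirac mass, with explicit solutions (Theorem \ref{dirac}).

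We do not settle existence when both $(A_1)$ and $(A_2)$ fail, and we do not study the convergence of viscous or mollified approximations.

\section{Preliminaries}

We write $[a]_\pm=\max\{\pm a,0\}$ and $\sgn_\pm(a)=\pm\chi_{\{\pm a>0\}}$, and $B_R$ is the open ball of radius $R$ centered at $0$. The space of locally finite signed measures is $\M(\R^d)$. For $\mu\in\M(\R^d)$, $\mu_r$ is the density of the absolutely continuous part, $\mu_s$ is the singular part, and $\mu^\pm$ are the positive and negative parts. \emph{Strong} convergence means convergence in total variation on every ball, and $C([0,T];\M(\R^d))$ refers to it. As in \cite[Section 2]{BSTT3}, $L^\infty(0,T;\M(\R^d))$ consists of the weakly* measurable families $u(t)$ with $|u(t)|(B_R)$ essentially bounded for each $R$. They are identified with measures on $S$.

An inequality between measures holds \emph{on} a Borel set if it holds for their restrictions to that set. For $E\subseteq\R^d$ we put $\Hs_E:=(\Hs^{d-1}\res E)\otimes dt$.

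Let $M:=\|H\|_\infty$, let $L$ be the Lipschitz constant of $H$, and set
$$
q(a,b):=\chi_{\{a>b\}}[H(a)-H(b)],\qquad\text{so that}\quad |q(a,b)|\le\min\{2M,L[a-b]_+\}.
$$
We extend $[a-b]_+$ and $q(a,b)$ continuously by zero to the cases $a=-\infty$ and $b=+\infty$. We shall use the distributions
$$
\K(v,w):=\partial_t[v-w]_++\dv q(v,w),\qquad \Lc v:=v_t+\dv H(v).
$$
For $v,w\in L^1_{loc}$ they are related by
\begin{equation}\label{id}
\K(v,w)-\K(w,v)=\Lc v-\Lc w.
\end{equation}

We take for granted Kru\v zkov's theory \cite{K} for Lipschitz fluxes. By the local $L^1$ contraction, its order preserving semigroup $\mathcal S_t$ extends to $L^1_{loc}(\R^d)$.

\begin{definition}
Let $O\subseteq S$ be open and let $\gamma\ge0$ be a Radon measure on $O$. A measurable function $v:O\to[-\infty,\infty)$ with $[v]_+\in L^1_{loc}(O)$ is a \emph{subsolution with defect $\gamma$} if $\K(v,k)\le\gamma$ for all $k\in\R$. A measurable function $w:O\to(-\infty,\infty]$ with $[w]_-\in L^1_{loc}(O)$ is a \emph{supersolution with defect $\gamma$} if $\K(k,w)\le\gamma$ for all $k\in\R$.
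\end{definition}

The first lemma is Kru\v zkov's doubling of variables with error terms (cf.\ \cite{BP}).

\begin{lem}\label{kato}
Let $v$ be a subsolution with defect $\gamma$ and $w$ a supersolution with defect $\gamma'$ in $O$. Then $\K(v,w)\le\gamma+\gamma'$. In particular, $\K(v,w)$ is a Radon measure.
\end{lem}

\begin{proof}
Put $\Phi(a,b)=(q(a,b),[a-b]_+)$. Let $0\le\zeta\in C_c^1(O)$ and let $\varrho_\ep$ be an even mollifier in $\R^{d+1}$. We use the test function $\zeta(X)\varrho_\ep(X-Y)$ in the inequality for $v(X)$ with $k=w(Y)$, and in that for $w(Y)$ with $k=v(X)$; infinite values of $k$ contribute nothing. Integrating and adding gives
\begin{equation}\label{doub}
-\iint\Phi(v(X),w(Y))\cdot\nabla_{x,t}\zeta(X)\,\varrho_\ep(X-Y)\,dXdY\le\int\zeta\,d\gamma+\int\varrho_\ep*\zeta\,d\gamma'.
\end{equation}
Translates of $\arctan w$ converge locally in measure, and $|\Phi(a,b)|\le(1+L)([a]_++[b]_-)$. Vitali's theorem allows us to let $\ep\to0$.
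\end{proof}

For $v,w\in L^1_{loc}$ this proof does not use that $H$ is bounded. The next lemma adapts a standard property of divergence-measure fields \cite{CF}.

\begin{lem}\label{dens}
There is a constant $c_d$ with the following properties.

\noindent$(i)$ Let $K\subset\R^d$ be compact with $\Hs^{d-1}(K)<\infty$. There are Lipschitz functions $\phi_n:\R^d\to[0,1]$, equal to $1$ near $K$ and supported within distance $1/n$ of $K$, such that $\limsup_n\|\nabla\phi_n\|_1\le c_d\Hs^{d-1}(K)$.

\noindent$(ii)$ Let $D=\partial_t\eta+\dv F$ be a Radon measure on an open subset of $\R^{d+1}$, with $\eta\in L^1_{loc}$ and $|F|\le2M$. If $E$ is $\sigma$-finite for $\Hs^{d-1}$, then
$$
|D|\le C_0\Hs_E\quad\text{on }E\times\R,\qquad C_0:=2c_dM.
$$
If $F=0$, then $D=0$ on $N\times\R$ for every Lebesgue null set $N$.
\end{lem}

\begin{proof}
$(i)$ Cover $K$ by finitely many open balls with centers $x_i\in K$ and radii $r_i<1/(2n)$, such that $\sum r_i^{d-1}\le C\Hs^{d-1}(K)+1/n$. Take $\phi_n(x)=\max_i\min\{1,[2-|x-x_i|/r_i]_+\}$.

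$(ii)$ Let $K\subseteq E$ be compact and of finite measure, and let $I$ be a bounded open interval with $K\times\overline I$ inside the domain. Test $D$ with $\phi_n(x)\beta(t)$, $\beta\in C_c^1(I)$. The term with $\eta$ vanishes as $n\to\infty$, so $|D(K\times I)|\le C_0\Hs^{d-1}(K)|I|$. By inner regularity this extends to Borel sets $K\subseteq E$, and the bound follows. If $F=0$ no gradient estimate is needed, and the argument applies to every compact null set.
\end{proof}

Let $\Gamma$ be a Lipschitz graph, that is, $\Gamma=\{x_d=f(x')\}$ after a rotation. Denote by $\chi_1,\chi_2$ the characteristic functions of its sides $\Omega_1=\{x_d>f(x')\}$ and $\Omega_2=\{x_d<f(x')\}$, and by $n_1=-n_2$ their inner normals. For $D$ as in Lemma \ref{dens}, the \emph{weak normal traces} $\Tr_iF$ are defined by
\begin{equation}\label{trace}
\partial_t(\chi_i\eta)+\dv(\chi_iF)=\chi_iD+(\Tr_iF)\,\Hs_\Gamma,\qquad|\Tr_iF|\le2M.
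\end{equation}
They exist because the functions $\chi_i^\ep=\chi_i\min\{1,|x_d-f(x')|/\ep\}$ converge pointwise to $\chi_i$, while $|\nabla\chi_i^\ep|\stackrel*\rightharpoonup\Hs^{d-1}\res\Gamma$. Thus $\Tr_iF$ is the flux which enters $\Omega_i$ through $\Gamma$.

\begin{remark}\label{init}
Suppose that $\operatorname{ess\,lim\,sup}_{t\to0}\int|w(t)-k|\phi\le\int|w_0-k|\phi$ for all $k\in\R$ and $0\le\phi\in C_c^1(\R^d)$, where $w_0\in L^1_{loc}$. Then $w(t)\to w_0$ in $L^1_{loc}$ as $t\to0$, outside a null set of times. Indeed,
$$
\int|w(t)-w_0|\sum_i\phi_i\le\sum_i\int\big(|w(t)-k_i|+|w_0-k_i|\big)\phi_i,
$$
and on any ball we can choose a finite partition of unity $\{\phi_i\}$ and constants $k_i$ which make $\sum_i\int|w_0-k_i|\phi_i$ as small as we wish. If the hypothesis is uniform for a family of functions, so is the conclusion.
\end{remark}

\section{Results}

The first definition is that of \cite{BSTT3}, written for $d$ variables.

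\begin{definition}\label{enso}
A measure $u\in L^\infty(0,T;\M(\R^d))$ is an \emph{entropy solution} of $(CL)$ if, for all $\zeta\in C_c^1(\R^d\times[0,T))$,
\begin{equation}\label{weak}
\iint_S[u_r\zeta_t+H(u_r)\cdot\nabla\zeta]\,dxdt+\int_0^T\langle u_s(t),\zeta_t\rangle\,dt=-\langle u_0,\zeta(\cdot,0)\rangle,
\end{equation}
and if, for $\zeta\ge0$, $k\in\R$ and both signs,
\begin{multline}\label{entr}
\iint_S\big\{[u_r-k]_\pm\zeta_t+\sgn_\pm(u_r-k)[H(u_r)-H(k)]\cdot\nabla\zeta\big\}\,dxdt\\
+\int_0^T\langle u_s^\pm(t),\zeta_t\rangle\,dt\ge-\int_{\R^d}[u_{0r}-k]_\pm\zeta(\cdot,0)\,dx-\langle u_{0s}^\pm,\zeta(\cdot,0)\rangle.
\end{multline}
It \emph{attains $u_0$ strongly} if $u(t)\to u_0$ strongly as $t\to0$, outside a null set of times.
\end{definition}

\begin{prop}\label{mono}
Let $(A_0)$ hold and let $u$ be an entropy solution of $(CL)$.

\noindent$(i)$ The measures $u_s^\pm(t)$ are nonincreasing in $t$ and bounded by $u_{0s}^\pm$. Setting $\sigma^\pm:=-\partial_tu_s^\pm\ge0$, the function $u_r$ is a subsolution with defect $\sigma^+$ and a supersolution with defect $\sigma^-$, and $\Lc u_r=\sigma^+-\sigma^-$.

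\noindent$(ii)$ If $(A_1)$ holds, then $\sigma^++\sigma^-\le C_0\Hs_E$.

\noindent$(iii)$ If $(A_1)$ or $(A_2)$ holds, then $u$ attains $u_0$ strongly.
\end{prop}

For $d=1$ the monotonicity was proved in \cite{BSTT3}. By part $(i)$ and Lemma \ref{kato}, the distributions in the next definition are measures.

\begin{definition}\label{compat}
An entropy solution $u$ satisfies the \emph{compatibility condition}, or is \emph{compatible}, if the following holds for every open $O\subseteq S$ and every $v\in L^1_{loc}(O)$.

\noindent$(+)$ If $v$ is a subsolution with some defect, then for a.e.\ $t$ the measure $u_s^+(t)$ is concentrated on a Borel set $B$ such that $\K(v,u_r)\le0$ on $O\cap(B\times(0,t))$.

\noindent$(-)$ If $v$ is a supersolution with some defect, then for a.e.\ $t$ the measure $u_s^-(t)$ is concentrated on a Borel set $B$ such that $\K(u_r,v)\le0$ on $O\cap(B\times(0,t))$.
\end{definition}

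The condition is void if $u_s(t)=0$ for $t>0$. The substitution $u\mapsto-u$, $H\mapsto-H(-\,\cdot)$ exchanges $(+)$ and $(-)$, so in the proofs we check only $(+)$.

\begin{theorem}\label{comp}
Let $(A_0)$ hold and let $u,v$ be compatible entropy solutions with arbitrary data $u_0,v_0\in\M(\R^d)$. Then
\begin{equation}\label{katom}
\partial_t(u-v)^++\dv q(u_r,v_r)\le0\quad\text{in }\mathcal D'(S).
\end{equation}
If they attain their data strongly, then $u,v\in C([0,T];\M(\R^d))$ and
\begin{equation}\label{cone}
(u(t)-v(t))^+(B_R)\le(u_0-v_0)^+(B_{R+Lt})\quad\text{for all }R>0,\ t\in[0,T].
\end{equation}
\end{theorem}

We can now state the main result.

\begin{theorem}\label{main}
Let $d\ge1$ and $u_0\in\M(\R^d)$. Assume $(A_0)$, and either $(A_1)$ or $(A_2)$. Then $(CL)$ has exactly one compatible entropy solution. It belongs to $C([0,T];\M(\R^d))$, and any two such solutions satisfy \eqref{cone}.
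\end{theorem}

On a Lipschitz graph $\Gamma$ the compatibility condition can be tested with constants alone. Let $z_\Gamma(\cdot,t)$ be the density of the part of $u_s(t)$ which is absolutely continuous with respect to $\Hs^{d-1}\res\Gamma$. Consider the following inequalities, for $i=1,2$ and all $k\in\R$:
\begin{equation}\label{tc}
\begin{aligned}
\Tr_i\,q(k,u_r)&\le0\quad\Hs_\Gamma\text{-a.e.\ on }\{z_\Gamma>0\},\\
\Tr_i\,q(u_r,k)&\le0\quad\Hs_\Gamma\text{-a.e.\ on }\{z_\Gamma<0\}.
\end{aligned}
\end{equation}
For $d=1$ and $\Gamma$ a point, this is the condition of \cite{BSTT3}.

\begin{theorem}\label{hyper}
Let $(A_0)$ hold and let $u$ be an entropy solution of $(CL)$.

\noindent$(i)$ If $u$ is compatible, then \eqref{tc} holds on every Lipschitz graph. Moreover, $\Hs_\Gamma$-a.e.\ on $\{\pm z_\Gamma>0\}$,
\begin{equation}\label{rate}
-\partial_t|z_\Gamma|\ge\limsup_{k\to\pm\infty}H(k)\cdot n_1-\liminf_{k\to\pm\infty}H(k)\cdot n_1.
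\end{equation}
$(ii)$ Let $u_{0s}$ be concentrated on the union of an $\Hs^{d-1}$-null set and countably many Lipschitz graphs. If \eqref{tc} holds on each of these graphs, then $u$ is compatible.
\end{theorem}

Hence Theorem \ref{main} contains the main theorem of \cite{BSTT3}. Inequality \eqref{rate} extends to hypersurfaces a bound on the waiting time from \cite{BSTT4}.

The next result shows that the assumptions of Theorem \ref{main} are sharp.

\begin{theorem}\label{nonu}
Let $d\ge2$. There are a real analytic flux $H$ satisfying $(A_0)$ and a compactly supported probability measure $u_0$ such that $(CL)$ has a continuum of nonnegative entropy solutions in $C((0,T];L^1(\R^d))$. Each of them is a limit of Kru\v zkov solutions whose data converge weakly* to $u_0$. For $\xi\ne0$ the function $\xi\cdot H$ is not affine on any interval. In addition, either one of the following properties can be imposed:

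\noindent$(a)$ $\supp u_0$ is null for the Hausdorff measure with gauge $r^{d-1}\omega(r)$, where $\omega$ is any given positive nondecreasing function with $\omega(0^+)=0$;

\noindent$(b)$ $|H|\le\varepsilon$ in $\R$, where $\varepsilon$ is any given positive continuous function.
\end{theorem}

Definition \ref{enso} also makes sense for unbounded Lipschitz fluxes. For these the theorem of Liu and Pierre has no analogue in several dimensions.

\begin{theorem}\label{dirac}
Let $d\ge2$ and $u_0=\delta_0$. There is a globally Lipschitz flux for which $(CL)$ has a continuum of nonnegative entropy solutions in $C((0,T];L^1(\R^d))$. Either one of the following properties can be imposed:

\noindent$(i)$ $H$ is piecewise affine, and the solutions are supported in a cone and bounded by $Ct^{-d}$;

\noindent$(ii)$ $H$ is real analytic, and $|H(u)|\le C_\ep(1+|u|)^{1-1/d+\ep}$ for every $\ep>0$.
\end{theorem}

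\section{Monotonicity of $u_s$}

\begin{proof}[Proof of Proposition \ref{mono}]
$(i)$ Extend $u$ by $u(t)=u_0$ for $t<0$. As in \cite{BSTT3}, let $k\to\pm\infty$ in \eqref{entr}. All terms which contain $k$ vanish in the limit. Hence $\sigma^\pm=-\partial_tu_s^\pm$ are nonnegative measures on $\R^d\times(-\infty,T)$, and for a.e.\ $t$ and all bounded Borel sets $B$
\begin{equation}\label{bal}
0\le u_s^\pm(t)(B)=u_{0s}^\pm(B)-\sigma^\pm(B\times[0,t]).
\end{equation}
The other statements are \eqref{weak} and \eqref{entr} for $\zeta\in C_c^1(S)$.

$(ii)$ By \eqref{bal}, $\sigma^+$ and $\sigma^-$ are mutually singular and concentrated on $E\times[0,T)$. By \eqref{weak}, $\sigma^+-\sigma^-=\partial_tu_r+\dv(\chi_{\{t>0\}}H(u_r))$ in $\R^d\times(-\infty,T)$. Lemma \ref{dens} gives the bound, also at $t=0$.

$(iii)$ By monotonicity, $u_s(t)$ has a strong limit $u_s(0^+)$. Under $(A_1)$ it equals $u_{0s}$, by $(ii)$. Under $(A_2)$ the flux term in \eqref{entr} vanishes for $k=\pm\kappa$, so that
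$$
[u_r(t)\mp\kappa]_\pm+u_s^\pm(t)\le[u_{0r}\mp\kappa]_\pm+u_{0s}^\pm.
$$
Taking absolutely continuous parts gives $|u_r(t)|\le\kappa+|u_{0r}|$. By \eqref{weak}, the singular measure $u_{0s}-u_s(0^+)$ is the weak* limit of $u_r(t)-u_{0r}$. It is therefore absolutely continuous, hence zero.

In both cases we conclude by Remark \ref{init}, since \eqref{entr} gives, for $0\le\phi\in C_c^1$ and a.e.\ $t$,
\[
\int|u_r(t)-k|\phi\le\int|u_{0r}-k|\phi+\langle|u_{0s}|-|u_s(t)|,\phi\rangle+2Mt\|\nabla\phi\|_1.\qedhere
\]
\end{proof}

We record a convenient form of the compatibility condition. Let $\lambda\ge0$ be any singular Radon measure with $u_{0s}\ll\lambda$. Disintegrating $\sigma^\pm$ with respect to $\lambda$ in \eqref{bal}, we obtain
$$
u_s(t)=z(\cdot,t)\lambda\quad\text{for a.e.\ }t,
$$
where $z$ is Borel and the functions $z^\pm(x,\cdot):=[z(x,\cdot)]_\pm$ are bounded, nonincreasing and right continuous. Set $P^\pm:=\{(x,t)\in S:\pm z(x,t)>0\}$. Then $\sigma^-(P^+)=0$, and for any dense sequence of times $t_i$
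$$
P^+=\bigcup_i\,\{z(\cdot,t_i)>0\}\times(0,t_i).
$$
Therefore $(+)$ says that for each subsolution $v\in L^1_{loc}(O)$, with any defect,
\begin{equation}\label{comp2}
\K(v,u_r)\le0\quad\text{on }O\cap P^+\setminus(N\times\R),\quad\text{for some $N$ with }\lambda(N)=0.
\end{equation}
This discussion uses only \eqref{entr}, and not \eqref{weak}.

\section{Comparison and uniqueness}

The proof of \eqref{katom} reduces to the following fact about functions of time. Here $dz$ denotes the distributional derivative.

\begin{lem}\label{ode}
Let $z,y$ be bounded right continuous functions on $(0,T)$, with $z^\pm,y^\pm$ nonincreasing, which do not both jump to zero at the same time. Let $D,D'$ and $e\ge0$ be Radon measures on $(0,T)$ such that
\begin{gather*}
D\le-dz^+-dy^-+e,\qquad D\le e\ \text{ on }\{y>0\}\cup\{z<0\},\\
D'\le-dy^+-dz^-+e,\qquad D'\le e\ \text{ on }\{z>0\}\cup\{y<0\},
\end{gather*}
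and $|D-D'+d(z-y)|\le e$. Then $D+d[z-y]_+\le2e$.
\end{lem}

\begin{proof}
Let $f=z-y$. We claim that $D+df^+\le e$ on $\{f\le0\}$.

On this set $df^+\le0$. This is clear for the atoms, and the nonatomic part of the derivative of a $BV$ function vanishes on each level set. So the claim holds where $y>0$ or $z<0$.

The rest of $\{f\le0\}$ is the interval $\{z=y=0\}$. On it $dz$, $dy$ and $df^+$ vanish, except possibly at its left endpoint $t_0$. One of $z(t_0^-)$, $y(t_0^-)$ is zero, so $f^+(t_0^-)=z^+(t_0^-)+y^-(t_0^-)$. Hence $df^+=dz^++dy^-$ on this interval, and the claim follows.

By symmetry $D'+df^-\le e$ on $\{f\ge0\}$. Since $D+df^+\le D'+df^-+e$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Write $u_s=z\lambda$ and $v_s=y\lambda$ with $\lambda=|u_{0s}|+|v_{0s}|$. Assume first that, for $\lambda$-a.e.\ $x$, the functions $z(x,\cdot)$ and $y(x,\cdot)$ do not jump to zero at the same time.

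Let $D=\K(u_r,v_r)$ and $D'=\K(v_r,u_r)$. By Proposition \ref{mono}, Lemma \ref{kato} and \eqref{id},
$$
D\le-\partial_t(u_s^++v_s^-),\qquad D'\le-\partial_t(v_s^++u_s^-),\qquad D-D'=-\partial_t(u_s-v_s).
$$
Take a finite measure equivalent to $|D|+|D'|$ and the Lebesgue decomposition of its projection on $\R^d$ with respect to $\lambda$. This gives a $\lambda$-null set $N$ such that, outside $N\times(0,T)$, we can disintegrate
$$
D=\int D_x\,d\lambda(x),\qquad D'=\int D'_x\,d\lambda(x).
$$
On $N\times(0,T)$ we have $D\le0$. For $\lambda$-a.e.\ $x$, the relations above and \eqref{comp2}, with both signs and for both solutions, show that $D_x,D_x'$ satisfy the hypotheses of Lemma \ref{ode} with $e=0$. Hence $D+\partial_t([z-y]_+\lambda)\le0$, which is \eqref{katom}.

This argument uses the equations only for $t>0$, so it also applies to $u$ and $v(\cdot+h)$ in $(0,T-h)$. The sets of points $x$ at which $z(x,\cdot)$ and $y(x,\cdot+h)$ jump to zero simultaneously are disjoint for different $h$. They are thus $\lambda$-null for all but countably many $h$. Letting $h\to0^+$ through the other values proves \eqref{katom} in general.

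Since $|q(u_r,v_r)|\le L(u-v)^+$, the usual test functions show that the function $t\mapsto(u(t)-v(t))^+(B_{R-Lt})$ is essentially nonincreasing. If $u$ attains $u_0$ strongly, we apply this to $u$ and $u(\cdot+h)$, in both orders, and find for a.e.\ $t$
$$
|u(t+h)-u(t)|(B_{R-Lt})\le2\operatorname*{ess\,sup}_{0<s<2h}|u(s)-u_0|(B_R).
$$
The right side vanishes as $h\to0$. So the time mollifications of $u$ converge uniformly, and $u$ has a representative in $C([0,T];\M(\R^d))$. The same holds for $v$, and \eqref{cone} follows.
\end{proof}

\section{Problem $(D)$: existence}

Let $K^+,K^-\subset\R^d$ be disjoint compact sets of finite $\Hs^{d-1}$ measure, and let $K=K^+\cup K^-$. In analogy with \cite{BSTT3} we consider the singular Dirichlet problem
$$
\begin{cases}
w_t+\dv H(w)=0&\text{in }(\R^d\setminus K)\times(0,T)\\
w=\pm\infty&\text{on }K^\pm\times(0,T)\\
w=w_0&\text{in }\R^d\times\{0\}.
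\end{cases}\leqno{(D)}
$$
The boundary condition is understood as property $(iii)$ below.

\begin{theorem}\label{exD}
Let $(A_0)$ hold and let $w_0\in L^1_{loc}(\R^d)$. There are a function $w\in L^\infty(0,T;L^1_{loc}(\R^d))$ and measures $0\le\sigma^\pm\le C_0\Hs_{K^\pm}$ such that:

\noindent$(i)$ $w$ attains $w_0$ strongly;

\noindent$(ii)$ in $S$, $\Lc w=\sigma^+-\sigma^-$, and $w$ is a subsolution with defect $\sigma^+$ and a supersolution with defect $\sigma^-$;

\noindent$(iii)$ if $v\in L^1_{loc}(O)$ is a subsolution with some defect, then $\K(v,w)\le0$ on $O\cap(K^+\times\R)$; if it is a supersolution with some defect, then $\K(w,v)\le0$ on $O\cap(K^-\times\R)$.
\end{theorem}

\begin{proof}
Let $U_i^\pm$ be the open $r/i$-neighborhood of $K^\pm$, where $3r<\operatorname{dist}(K^+,K^-)$. The Kru\v zkov solutions
$$
w^{n,p,i,j}(t):=\mathcal S_t\big(w_0+n\chi_{U_i^+}-p\chi_{U_j^-}\big)
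$$
are monotone in each index. So the limits
$$
w^{i,j}:=\lim_{p\to\infty}\lim_{n\to\infty}w^{n,p,i,j},\qquad w:=\lim_{j\to\infty}\lim_{i\to\infty}w^{i,j}
$$
exist a.e.\ in $[-\infty,\infty]$. For Lipschitz $\phi\ge0$ with compact support, every Kru\v zkov solution $W$ satisfies
\begin{equation}\label{apr}
\int[W(t)-k]_\pm\phi\le\int[W(0)-k]_\pm\phi+2Mt\|\nabla\phi\|_1.
\end{equation}

On a given compact subset of $\R^d\setminus K^+$, and for large $i$, this bounds the positive parts in $L^1$ independently of the indices. By monotonicity they converge there in $L^1$, in each of the four limits. The same holds for the negative parts away from $K^-$. Thus $w$ is a subsolution with zero defect outside $K^+$ and a supersolution with zero defect outside $K^-$. Likewise $w^{i,j}$ is a supersolution with zero defect in $U_1^+\times(0,T)$.

By Fatou's lemma, \eqref{apr} holds for $w$ and $w_0$, for a.e.\ $t$, if $\phi$ vanishes near $K$. We apply it to $\phi(1-\phi_n)$, with $\phi_n$ as in Lemma \ref{dens}. In the limit, for general $\phi\ge0$,
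$$
\int|w(t)-k|\phi\le\int|w_0-k|\phi+4Mt\big(\|\nabla\phi\|_1+c_d\|\phi\|_\infty\Hs^{d-1}(K)\big).
$$
Hence $w\in L^\infty(0,T;L^1_{loc})$, and $(i)$ follows from Remark \ref{init}.

Outside $K^-$ we have $\Lc w\ge\K(w,k)$ by \eqref{id}, and $\K(w,k)\to0$ as $k\to\infty$. So $\Lc w\ge0$ outside $K^-$, and similarly $\Lc w\le0$ outside $K^+$. Therefore $\Lc w=\sigma^+-\sigma^-$, with $\sigma^\pm\ge0$ concentrated on $K^\pm\times(0,T)$. Lemma \ref{dens} gives the bound on $\sigma^\pm$. Moreover $\K(w,k)\le0$ outside $K^+$ and $\K(w,k)\le\Lc w$ outside $K^-$, so $\K(w,k)\le\sigma^+$ in $S$. In the same way $\K(k,w)\le\sigma^-$. This proves $(ii)$.

For $0\le\phi\in C_c^1(U_i^+)$, inequality \eqref{apr} with $k=n$ gives
$$
\int[n-w^{n,p,i,j}(t)]_+\phi\le\int|w_0|\phi+2Mt\|\nabla\phi\|_1.
$$
Letting $n\to\infty$ we see that $w^{i,j}=+\infty$ a.e.\ in $U_i^+\times(0,T)$. Let $v$ be a subsolution with defect $\gamma$. In $O\cap(U_1^+\times\R)$ we have $\K(v,w^{i,j})\le\gamma$ by Lemma \ref{kato}, and $\K(v,w^{i,j})$ vanishes in $O\cap(U_i^+\times\R)$. Hence
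$$
\K(v,w^{i,j})\le\gamma\res\big((\R^d\setminus K^+)\times\R\big)\quad\text{in }O\cap(U_1^+\times\R).
$$
The right side does not depend on $i$ and $j$, so the inequality holds for $w$ as well. The statement on $K^-$ is proved in the same way.
\end{proof}

\section{Well-posedness of problem $(CL)$}

In this section we prove Theorem \ref{main}. By Proposition \ref{mono} and Theorem \ref{comp}, only existence remains. We first check that compatibility passes to strong limits.

\begin{lem}\label{closed}
Let $u^n\in L^\infty(0,T;\M(\R^d))$ satisfy \eqref{entr}, with some data, and the compatibility condition. Let $u$ be an entropy solution such that $\operatorname{ess\,sup}_t|u^n(t)-u(t)|(B_R)\to0$ for every $R$. Then $u$ is compatible.
\end{lem}

\begin{proof}
Write $u_s^n=z^n\lambda$ and $u_s=z\lambda$ with one measure $\lambda$, and let $v$ be a subsolution with defect $\gamma$ in $O$. After passing to a subsequence, we can choose a $\lambda$-null set $N$ which serves in \eqref{comp2} for all $u^n$, and outside which $z^n(x,t)\to z(x,t)$ for all $t$ in a countable dense set.

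Let $Q_n=\{z^n>0\}\setminus(N\times\R)$ and $Q=P^+\setminus(N\times\R)$. By Lemma \ref{kato} and \eqref{comp2},
$$
\K(v,u_r^n)\le\gamma\res(O\setminus Q_n)-\partial_t(u_s^n)^-.
$$
By monotonicity in time, each point of $Q$ lies in $Q_n$ for large $n$. Fatou's lemma gives $\K(v,u_r)\le\gamma\res(O\setminus Q)+\sigma^-$. The right side vanishes on $Q$.
\end{proof}

\subsection*{Existence under $(A_1)$}
Write $u_{0s}=z_0\,\Hs^{d-1}\res E+\nu$, where $\nu$ is concentrated on an $\Hs^{d-1}$-null set $N$. It suffices to treat $\nu=0$. Indeed, if $u$ is a compatible entropy solution with datum $u_0-\nu$, then $u+\nu$ is an entropy solution with datum $u_0$. It is compatible because, by Lemma \ref{dens}, the measures in Definition \ref{compat} vanish on $N\times\R$.

Choose bounded sets $E_n\uparrow E$ of finite $\Hs^{d-1}$ measure, and steps $\tau=\tau_n$ such that
$$
\ep_n:=2C_0\tau_n\Hs^{d-1}(E_n)+2\tau_n\to0.
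$$
We construct $u^n$ step by step, starting from $u_{0r}+z_0\Hs^{d-1}\res E_n$. Let $w_i+z_i\Hs^{d-1}\res E_n$ be the state reached at time $i\tau$. Choose compact sets $K_i^\pm\subseteq E_n\cap\{\pm z_i>2C_0\tau\}$ such that, with $K_i=K_i^+\cup K_i^-$,
$$
\int_{E_n\cap\{|z_i|>2C_0\tau\}\setminus K_i}|z_i|\,d\Hs^{d-1}\le2^{-i}\tau,
$$
and delete the singular mass outside $K_i$. Let $w,\sigma^\pm$ be given by Theorem \ref{exD} for $K_i^\pm$ and $w_i$, and set
$$
u^n(i\tau+t):=w(t)+z_i\Hs^{d-1}\res K_i-(\sigma^+-\sigma^-)(\,\cdot\times(0,t)).
$$
For $t<2\tau$ the singular part keeps its sign on $K_i^\pm$. Hence this formula defines a compatible entropy solution for $0<t<2\tau$, which is strongly continuous by Theorem \ref{comp}. We keep it up to $t=\tau$ and repeat.

The sets $K_i^\pm$ decrease with $i$, so each point loses mass by deletion at most once. The total deleted mass is therefore at most $\ep_n$. Applying \eqref{cone} between consecutive deletion times we get, for $l\ge n$,
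$$
|u^n(t)-u^l(t)|(B_R)\le\ep_n+\ep_l+|u_{0s}|(B_{R+LT}\setminus E_n).
$$
So $u^n(t)$ converges strongly to some $u(t)$, uniformly in $t$.

Deleting singular mass preserves \eqref{entr}, and causes an error of at most $\ep_n\|\zeta\|_\infty$ in \eqref{weak}. Thus $u$ is an entropy solution of $(CL)$. For $t\in(i\tau,(i+1)\tau)$, the measure $u^n$ satisfies $(\pm)$ with $B=K_i^\pm$; the deletion times are negligible by Lemma \ref{dens}. By Lemma \ref{closed}, $u$ is compatible.\qed

\subsection*{Existence under $(A_2)$}
By \eqref{cone} and Lemma \ref{closed}, the set of data which admit a compatible entropy solution is strongly closed. So we may assume that $u_0=w_0+z_0\lambda$, where:
\begin{itemize}
\item $w_0$ has compact support and, after enlarging $\kappa$, $|w_0|\le\kappa$;
\item $\lambda=\lambda_++\lambda_-$, with $\lambda_\pm\ge0$ finite and supported in disjoint compact Lebesgue null sets $K^\pm$, and $z_0=\pm1$ on $K^\pm$.
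\end{itemize}
We use Young measures \cite{Di}, represented as functions of an extra variable $\alpha\in(0,1)$. In $\K$ and $\Lc$ we average over this variable, independently for the two arguments of $\K$. Identity \eqref{id} remains valid.

\smallskip
\emph{Step 1: approximate solutions.} Fix $n\in\mathbb N$. Let $\rho_\ep$ be an even mollifier in $\R^d$ and let $g(k)=\min\{1,[\kappa+1-k]_+\}$. For $0<t<T+1$, let $w_\ep$ be the Kru\v zkov solution with datum $w_0$ of
\begin{equation}\label{pen}
\Lc w_\ep=n\,g(w_\ep)\,\rho_\ep*(\lambda_+\res E(t))-n\,g(-w_\ep)\,\rho_\ep*(\lambda_-\res E(t)).
\end{equation}
Here the Borel sets $E(t)$ are independent of $\ep$ and constant on each interval $I_i=[i/n^2,(i+1)/n^2)$. We have $|w_\ep|\le\kappa+1$, and the supports lie in a fixed ball.

Along a sequence $\ep\to0$, the functions $w_\ep$ generate a Young measure $w=w(x,t,\alpha)$, and
$$
\rho_\ep*g(\pm w_\ep)\stackrel*\rightharpoonup p\quad\text{in }L^\infty(\lambda_\pm\otimes dt),\qquad0\le p\le1.
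$$
Define
$$
s:=n\,p\,\chi_{E(t)},\qquad z(x,t):=z_0(x)\Big[1-\int_0^ts(x,t')\,dt'\Big]_+ .
$$
The sets $E(t)$ are fixed recursively by
$$
E(t):=\{z(\cdot,i/n^2)\ne0\}\quad\text{for }t\in I_i.
$$
This is possible because $z(\cdot,i/n^2)$ is determined by the earlier intervals. On each interval we pass to a further subsequence.

Put $r:=s+\partial_t|z|\ge0$. The function $r(x,\cdot)$ vanishes except on the interval $I_i$ in which $z(x,\cdot)$ reaches zero. Hence, for $\lambda$-a.e.\ $x$,
\begin{equation}\label{sr}
\int r\,dt\le\frac1n,\qquad\int s\,dt\le2,\qquad p=\frac sn\ \text{ where }z\ne0.
\end{equation}
The two source terms in \eqref{pen} converge weakly* to $\varsigma_\pm:=s\,\lambda_\pm\otimes dt$. Thus $\Lc w=\varsigma_+-\varsigma_-$, and $w$ is a subsolution with defect $\varsigma_+$ and a supersolution with defect $\varsigma_-$.

\smallskip
\emph{Step 2: approximate compatibility.} Let $v\in L^1_{loc}(O\times[0,1])$ be a subsolution with defect $\gamma_1+\gamma_2$, where $\gamma_1,\gamma_2\ge0$ and $\gamma_1\ll\lambda_+\otimes dt$. We claim that
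\begin{equation}\label{ac}
\K(v,w)\le p\,\gamma_1+\gamma_2+\varsigma_-.
\end{equation}
If $k\ge\kappa$, then $q(v,k)=0$ by $(A_2)$, so $\K(v,k)$ vanishes on $K^+\times\R$ by Lemma \ref{dens}. Therefore $\K(v,k)\le g(k)\gamma_1+\gamma_2$ for all $k$.

We repeat the derivation of \eqref{doub} for $v$ and $w_\ep$, with a kernel $\varrho_\ep(x,t)=\rho_\ep(x)\tilde\rho_\ep(t)$ and the same $\ep$ as in \eqref{pen}. The contribution of $\gamma_1$ is now
$$
\int\zeta\;\tilde\rho_\ep*\big(\rho_\ep*g(w_\ep)\big)\,d\gamma_1\longrightarrow\int\zeta\,p\,d\gamma_1.
$$
The limit holds because the time mollifications of the density of $\zeta\gamma_1$ converge in $L^1(\lambda_+\otimes dt)$. On the left side of \eqref{doub} we may replace $v(X)$ and $\nabla_{x,t}\zeta(X)$ by their values at $Y$. The error vanishes with $\ep$, since $\Phi$ is Lipschitz and translations are continuous in $L^1$. So the left side tends to $\langle\K(v,w),\zeta\rangle$, and \eqref{ac} follows. The symmetric inequality holds for supersolutions.

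\smallskip
\emph{Step 3: convergence.} We now display the index $n$ and write $u^n=(w^n,z^n)$. For such pairs let
$$
\Delta\big((w,z),(\tilde w,\tilde z)\big):=\iiint|w(x,\alpha)-\tilde w(x,\alpha')|\,d\alpha\,d\alpha'dx+\int|z-\tilde z|\,d\lambda.
$$
This quantity satisfies the triangle inequality.

Let $0\le\phi\in C_c^1$ equal $1$ on $K^\pm$ and vanish on $K^\mp$. The equation for $w^n$ gives
$$
\int_0^t\!\!\int s^n\,d\lambda_\pm\,dt'\le2(\kappa+1)\|\phi\|_1+Mt\|\nabla\phi\|_1.
$$
Since $K^\pm$ is a null set, the left side vanishes as $t\to0$, uniformly in $n$. By the entropy inequalities and Remark \ref{init}, there is a modulus $\omega$ independent of $n$ such that $\Delta(u^n(t),(w_0,z_0))\le\omega(t)$ for a.e.\ $t$.

Let $0<h<\delta<1/2$. We compare $u^n$ with $u^l(\cdot+h)$ as in the proof of Theorem \ref{comp}. By \eqref{ac}, its symmetric version and \eqref{sr}, Lemma \ref{ode} applies with $e=e_h\,dt$, where
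$$
e_h(x,t)=r^n(x,t)+r^l(x,t+h)+\Big(\frac1n+\frac1l\Big)s^n(x,t)\,s^l(x,t+h).
$$
Integrating the resulting inequalities we obtain, for a.e.\ $t<T$,
$$
\Delta(u^n(t),u^l(t+h))\le\omega(2\delta)+4\int_0^T\!\!\int e_h\,d\lambda\,dt'.
$$
Averaging in $h$ decouples the product in $e_h$. By \eqref{sr},
$$
\frac1\delta\int_0^\delta\Delta(u^n(t),u^l(t+h))\,dh\le\omega(2\delta)+4\lambda(\R^d)\Big(\frac1n+\frac1l\Big)\Big(1+\frac4\delta\Big).
$$
We add the same inequality with $n=l$ and use the triangle inequality. Since $\delta$ is arbitrary, it follows that $\operatorname{ess\,sup}_{t<T}\Delta(u^n(t),u^l(t))\to0$ as $n,l\to\infty$.

Hence $w^n$ converges in $L^1$ to a function $u_r$ independent of $\alpha$, and $z^n\to z$ in $L^1(\lambda)$, uniformly for a.e.\ $t$. Set $u=u_r+z\lambda$. By \eqref{sr}, $\varsigma^n_\pm\to-\partial_tu_s^\pm$ in $\mathcal D'(S)$. The bound by $\omega$ shows that $u$ attains $u_0$ strongly. So $u$ is an entropy solution of $(CL)$.

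\smallskip
\emph{Step 4: compatibility.} Let $v\in L^1_{loc}(O)$ be a subsolution with defect $\gamma$. Choose a $\lambda$-null set $N$ outside which the projection of $\gamma$ on $\R^d$ is absolutely continuous with respect to $\lambda$. Put
$$
\gamma_1=\gamma\res\big(P^+\setminus(N\times\R)\big),\qquad\gamma_2=\gamma-\gamma_1.
$$
In any open set $O'\Subset O$ and for small $\delta$, the function $v^\delta(x,t,\alpha)=v(x,t+\delta\alpha)$ is a subsolution with defect $\gamma_1^\delta+\gamma_2^\delta$. Here $\gamma_i^\delta$ is the corresponding average of backward time translates of $\gamma_i$. The measure $\gamma_1^\delta$ is absolutely continuous with respect to $\lambda_+\otimes dt$. It is still concentrated on $P^+$, because $z^+$ is nonincreasing.

By \eqref{sr} and the convergence of $z^n$, we have $p^n\to0$ in $\lambda_+\otimes dt$-measure on $P^+$. We apply \eqref{ac} to $v^\delta$, and let first $n\to\infty$ and then $\delta\to0$. This gives $\K(v,u_r)\le\gamma_2+\sigma^-$, which implies \eqref{comp2}.\qed

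\section{The compatibility condition on hypersurfaces}

\begin{proof}[Proof of Theorem \ref{hyper}]
Choose $\lambda$ such that also $\Hs^{d-1}\res\Gamma\ll\lambda$, and let $P=P^+\cap(\Gamma\times\R)$. This set equals $\{z_\Gamma>0\}$ up to an $\Hs_\Gamma$-null set. By Lemma \ref{dens}, on $\Gamma$ condition \eqref{comp2} means that $\K(v,u_r)\le0$ on $O\cap P$.

$(i)$ By \eqref{trace},
$$
\big(\Tr_i\,q(l,u_r)\big)\Hs_\Gamma\ge\partial_t(\chi_i[l-u_r]_+)+\dv(\chi_i\,q(l,u_r))-\chi_i\sigma^-.
$$
As $l\to-\infty$ the right side tends to $-\chi_i\sigma^-$, which vanishes on $\Gamma\times\R$. So all weak* limit points of $\Tr_i\,q(l,u_r)$ in $L^\infty(\Hs_\Gamma)$ are nonnegative. The same is true of $\Tr_i\,q(u_r,l)$ as $l\to\infty$.

The function $v=k\chi_1+l\chi_2$ is a subsolution with defect $4M\Hs_\Gamma$. Compatibility and \eqref{trace} give
$$
\Tr_1q(k,u_r)+\Tr_2\,q(l,u_r)\le0\quad\text{a.e.\ on }P.
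$$
Letting $l\to-\infty$ we get \eqref{tc} for $i=1$. The case $i=2$ is the same.

Since $H(u_r)-H(k)=q(u_r,k)-q(k,u_r)$, it follows that
$$
\Tr_iH(u_r)\ge H(k)\cdot n_i+\Tr_i\,q(u_r,k)\quad\text{a.e.\ on }P.
$$
Hence $\Tr_iH(u_r)\ge\xi\cdot n_i$ a.e.\ on $P$, for every $\xi$ in a countable dense subset of the limit points of $H$ at $+\infty$. By \eqref{trace} and Proposition \ref{mono}, $-\partial_tz_\Gamma=\Tr_1H(u_r)+\Tr_2H(u_r)$. This proves \eqref{rate}.

$(ii)$ The $\Hs^{d-1}$-null set plays no role by Lemma \ref{dens}, so it is enough to consider one graph. Let $w_i$ equal $u_r$ in $\Omega_i$ and $+\infty$ on the other side. By \eqref{trace} and \eqref{tc}, $w_i$ is a supersolution with defect
$$
\gamma_i=\chi_i\sigma^-+2M\,\Hs_\Gamma\res(S\setminus P).
$$
Let $v$ be a subsolution with defect $\gamma$. For $h>0$ set $v_h(x,t)=v(x+he_d,t)$, and translate measures in the same way. The measure $\K(v_h,w_1)$ is bounded above by $\gamma_h+\gamma_1$, and it vanishes in $\Omega_2\times\R$. Since $\overline\Omega_1+he_d\subset\Omega_1$, we get
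$$
\K(v_h,w_1)\le(\chi_1\gamma)_h+\gamma_1.
$$
As $h\to0$ this becomes $\K(v,w_1)\le\chi_1\gamma+\gamma_1$, and the right side vanishes on $P$. The opposite translation treats $w_2$. Therefore $\K(v,u_r)=\K(v,w_1)+\K(v,w_2)\le0$ on $O\cap P$.
\end{proof}

\section{Nonuniqueness}

In this section $d\ge2$. The solutions are indexed by $d$-periodic sequences $\theta=(\theta_j)_{j\in\mathbb Z}$ with
$$
\tfrac12\le\theta_j\le2,\qquad\theta_1\theta_2\cdots\theta_d=1.
$$
The parameter $\theta$ describes the proportions of the spreading mass. The flux passes these proportions from each scale to the next, whereas the initial trace does not record them.

Let $0\le u\in C((0,T];L^1)$ be a Kru\v zkov solution for $t>0$ with unit mass, and let $u(t)$ converge weakly* to a singular measure $u_0$ as $t\to0$. Then $u$ is an entropy solution of $(CL)$. To see this, start \eqref{weak} and \eqref{entr} at time $t$ and let $t\to0$, using $[u-k]_+\le u+[-k]_+$ and $[u-k]_-\le[-k]_-$.

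\begin{proof}[Proof of Theorem \ref{dirac}$(i)$]
Let $p_0,\dots,p_d$ be the vertices of a simplex in $\R^d$. Extend them to $j\in\mathbb Z$ with period $d+1$, and put $c_j=(p_j,1)\in\R^{d+1}$ and $k_j=2^{dj}$. Let $H=0$ in $(-\infty,0]$, let $H(k_j)=k_jp_j$, and let $H$ be affine on each $[k_{j-1},k_j]$. It has finitely many slopes, so it is Lipschitz.

In space-time define
$$
v_j=\theta_j2^{-j}c_j,\qquad\Sigma_j=\operatorname{conv}\{0,v_j,\dots,v_{j+d}\}.
$$
We have $v_{j+d+1}=2^{-d-1}(\theta_{j+1}/\theta_j)v_j$, and this factor is at most $1/2$. Hence $\Sigma_{j+1}\subset\Sigma_j$. Set
$$
u^\theta:=k_j\ \text{ in }\Sigma_j\setminus\Sigma_{j+1},\qquad u^\theta:=0\ \text{ outside }\textstyle\bigcup_j\Sigma_j.
$$
Let $A(u)=(H(u),u)$ and $\alpha_j=A(k_j)-A(k_{j-1})$. Since $c_{j-1}=c_{j+d}$ and $\theta_{j+d}=\theta_j$,
$$
\alpha_j=\theta_j^{-1}2^{(d+1)j}(v_j-v_{j+d}),\qquad|\Sigma_j|=V\theta_j2^{-(d+1)j},
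$$
where $V$ depends only on the volume of the simplex. We scale the simplex so that $(d+1)V=1$.

Let $\pi_j$ be the uniform probability measure on the face $\operatorname{conv}\{0,v_j,\dots,v_{j+d-1}\}$. The vector $v_j-v_{j+d}$ is parallel to all faces of $\Sigma_j$ except those which carry $\pi_{j+1}$ and $\pi_j$. It enters through the first and leaves through the second, with total flux $(d+1)|\Sigma_j|$. Therefore
$$
\dv_{x,t}(\alpha_j\chi_{\Sigma_j})=\pi_{j+1}-\pi_j.
$$
The series $A(u^\theta)=\sum_j\alpha_j\chi_{\Sigma_j}$ converges in $L^1_{loc}(\R^{d+1})$. The measures $\pi_j$ tend to $\delta_0$ as $j\to\infty$ and to $0$ as $j\to-\infty$. Hence $\Lc u^\theta=\delta_0$ in $\R^{d+1}$.

For $k>0$ let $\beta_j$ be the fraction of $[k_{j-1},k_j]$ which lies above $k$. It is nondecreasing in $j$, and $A(\max\{u^\theta,k\})-A(k)=\sum_j\beta_j\alpha_j\chi_{\Sigma_j}$. For $t>0$ this sum is locally finite, so
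$$
\K(u^\theta,k)=-\sum_j(\beta_j-\beta_{j-1})\pi_j\le0.
$$
For $k\le0$ and $t>0$ we have $\K(u^\theta,k)=\Lc u^\theta=0$. By \eqref{id}, $u^\theta$ is a Kru\v zkov solution for $t>0$.

No face of $\Sigma_j$ is horizontal, so $u^\theta\in C((0,T];L^1)$. It has unit mass and is supported in the cone spanned by the $c_j$, so its initial trace is $\delta_0$. Since $\Sigma_j\subset\{t\le2^{1-j}\}$, we have $u^\theta\le(2/t)^d$. Different sequences $\theta$ give different level sets $\Sigma_j$.
\end{proof}

The remaining examples are built from a one-dimensional process which spreads a concentrated mass into a stationary plateau. Let $\psi(w):=[(w-1)(2-w)]_+^2$.

\begin{lem}\label{spread}
Let $0\le b\le\delta\le1/8$, $\delta>0$. Let $w_0-b\in BV(\R)$ be nonnegative, be supported in $[0,\delta]$, and have integral $m\in(0,2]$. Let $w$ be the Kru\v zkov solution of $w_t+\psi(w)_y=0$ with datum $w_0$. Then $w=b$ for $y\notin[0,3]$, and
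$$
\|w(t)-b-\chi_{[0,m]}\|_1\le10\delta\quad\text{for }t\ge8/\delta^2.
$$
\end{lem}

\begin{proof}
We have $w\ge b$. The primitive $W(y,t)=\int_{-\infty}^y(w-b)$ satisfies $0\le W\le m$ and $W_t=-\psi(w)\le0$. Thus $W=0$ for $y\le0$.

Since $\psi=0$ below $1$, the entropy inequality gives $\partial_t[1-w]_+\le0$. Fix $t$. For a.e.\ $y>\delta$ with $w(y,t)<1$, it follows that $w(y,\cdot)<1$ at almost all earlier times, and so $W(y,t)=W(y,0)=m$. Let $Y=\min\{y:W(y,t)=m\}$. Then $w(t)\ge1$ in $(\delta,Y)$ and $w(t)=b$ in $(Y,\infty)$. In particular $Y\le\delta+m/(1-b)<3$.

The primitive of a $BV$ entropy solution is a viscosity solution \cite{KR}, here of $W_t+\psi(b+W_y)=0$. The affine solution
$$
m+(1+\delta-b)y-\psi(1+\delta)t
$$
lies above $W$ on the parabolic boundary of $[0,3]\times[0,t_*]$, where $t_*=m/\psi(1+\delta)\le8/\delta^2$. By comparison, $W(y,t)\le(1+\delta)y$ for $0\le y\le3$ and $t\ge t_*$. For such $t$ we get $Y\ge m-2\delta$. Since $w(t)-b$ and $\chi_{[0,m]}$ have the same integral, their distance is
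\[
2\int[\chi_{[0,m]}-w(t)+b]_+\le2(\delta+2\delta+bm)\le10\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{nonu} and \ref{dirac}$(ii)$]
Indices of the coordinates $x_j$ and of the unit vectors $e_j$ are taken modulo $d$. Constants $C$ do not depend on $j$ or $\theta$.

\smallskip
\emph{Step 1: parameters.} For $j\ge1$ let $\delta_j=2^{-j}$. We choose amplitudes $a_j>0$ and powers of two $s_j\le1$, $N_j\ge1$, and set
\begin{gather*}
\ell_j=\frac{s_j}{N_j},\qquad k_j=\frac1{s_j\cdots s_{j+d-1}},\\
\Pi_j=\frac1{k_j\ell_j}=N_js_{j+1}\cdots s_{j+d-1},\qquad t_j=\frac8{\delta_j^2a_j\Pi_j}.
\end{gather*}
We require that
\begin{equation}\label{par}
4s_{j+1}\le\delta_js_j,\qquad N_j\le N_{j+1},\qquad t_j\big(1+\Pi_{j-1}\max_{i<j}a_i\big)\le C\delta_j.
\end{equation}
Each of the following choices satisfies \eqref{par}.
\begin{itemize}
\item[$(a)$] Take $a_j=1$. Let $s_j$ decrease so fast that the first condition holds and $4^{j^2}\omega(4\sqrt d\,s_j)\to0$. Define $N_j$ by $\Pi_j=4^{j^2}$.
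\item[$(b)$] Take $s_j=2^{-j^3}$ and $a_j=\min\{1,\min_{[k_j,2k_j]}\varepsilon\}$. Then choose $N_j$ recursively, large enough.
\item[$(c)$] For Theorem \ref{dirac}$(ii)$ take $s_j=2^{-j^3}$, $N_j=1$ and $a_j=4^{j^2}/\Pi_j$.
\end{itemize}
Define
$$
H^0(u):=\sum_{j\ge1}a_j\psi(u/k_j)\,e_j.
$$
Since $k_{j+1}/k_j=s_j/s_{j+d}\ge4/\delta_j$, the terms have disjoint supports. In all cases $H^0$ is $C^1$ and Lipschitz. It is bounded in cases $(a)$ and $(b)$. In case $(c)$ we have $\log a_j/\log k_j\to1-1/d$, which gives the stated growth.

With $b_j:=2k_{j-1}\le\delta_jk_j$, only the $j$-th term of $H^0$ is present on $[b_j,k_{j+1}]$.

\smallskip
\emph{Step 2: the initial measure.} For $j\le d$ let $Y_j=4\ell_j\{0,\dots,N_j-1\}$. Define recursively
$$
Y_{j+d}=Y_j+4\ell_{j+d}\{0,\dots,N_{j+d}/N_j-1\},
$$
and set $J_j=Y_j+[0,4\ell_j]$ and $X_j=Y_j+[0,\theta_j\ell_j]$. Then $Y_j$ has $N_j$ points, at mutual distance at least $4\ell_j$, and
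\begin{equation}\label{nest}
J_{j+d}=Y_j+[0,4s_{j+d}/N_j]\subseteq Y_j+[0,\delta_j\ell_j].
\end{equation}
From now on $j\ge d+3$. Put
$$
U_j^\theta(x)=k_j\prod_{i=j}^{j+d-1}\chi_{X_i}(x_i),\qquad R_j=\{x:\ x_i\in J_i\text{ for }j\le i<j+d\}.
$$
Then $\int U_j^\theta=1$, $\supp U_j^\theta\subset R_j$, $R_{j+1}\subset R_j$ and $|R_j|=4^d/k_j$.

For $n\ge0$, the uniform probability on $X_{i+nd}$ gives mass $1/N_i$ to each interval $y+[0,4\ell_i)$, $y\in Y_i$. Since $\ell_i\to0$, the functions $U_j^\theta$ converge weakly* to a probability measure $u_0$ which \emph{does not depend on $\theta$}. It is supported in the null set $\bigcap_jR_j$. In case $(c)$ it is $\delta_0$.

By \eqref{nest}, and since all lengths are powers of two, $R_j$ is a union of $|R_j|/r_j^d$ cubes of side $r_j=4s_{j+d-1}/N_{j-1}\le4s_j$. Moreover $|R_j|/r_j=4^{d-1}\Pi_{j-1}$. Hence
\begin{equation}\label{per}
\operatorname{Per}(R_j)\le C\Pi_{j-1}.
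\end{equation}
In case $(a)$, the sum of the gauge over these cubes is at most $C\Pi_{j-1}\omega(4\sqrt d\,s_j)$, which tends to $0$. This proves property $(a)$.

\smallskip
\emph{Step 3: the analytic flux.} Let $\Lambda_j<\infty$ bound the total variation of $U_{j+1}^\theta$ for all $\theta$. By Whitney's theorem \cite[Lemma 6]{W}, a $C^1$ function on $\R$ can be approximated by a real analytic one, together with its derivative, within any positive continuous error. So there is a real analytic flux $H=H^0+G$ such that $|G|+|G'|\le a_1$ in $\R$ and
$$
|G|\le\delta_ja_j,\qquad|G'|\le\frac{\delta_j}{t_j\Lambda_j}\qquad\text{on }[b_j,k_{j+1}].
$$
In case $(b)$ we also require $|G|\le\varepsilon/2$, which gives $|H|\le\varepsilon$.

If $\xi\cdot H$ is affine on an interval, then it is constant in $\R$, by analyticity and sublinear growth. Since $H(3k_j/2)-H(k_j)=a_j(e_j/16+o(1))$, this forces $\xi=0$.

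\smallskip
\emph{Step 4: passing from one scale to the next.} We claim that the semigroup of $H$ satisfies
\begin{equation}\label{stage}
\|\mathcal S_{t_j}U_{j+1}^\theta-U_j^\theta\|_1\le C\delta_j.
\end{equation}
Let $V$ be the Kru\v zkov solution with flux $H^0$ and datum $\max\{U_{j+1}^\theta,b_j\}$. It takes values in $[b_j,k_{j+1}]$, so it evolves separately on each line parallel to $e_j$. It equals $b_j$ on such a line unless $x_i\in X_i$ for $j<i<j+d$.

On the remaining lines, near a point $y_0\in Y_j$, we use the variables
$$
y=(x_j-y_0)/\ell_j,\qquad w=V/k_j,\qquad t'=a_j\Pi_jt.
$$
By \eqref{nest} we are in the situation of Lemma \ref{spread}, with $\delta=\delta_j$, $b=b_j/k_j$ and
$$
m=\frac{(k_{j+1}-b_j)\,\theta_js_{j+d}}{N_jk_j\ell_j}=\theta_j\Big(1-\frac{b_j}{k_{j+1}}\Big).
$$
The pieces belonging to different points of $Y_j$ never meet, since these points are at least $4\ell_j$ apart. Therefore $V=b_j$ outside $R_j$. Summing the estimate of the lemma over $Y_j$ and integrating over the lines, we get $\|V(t_j)-b_j-U_j^\theta\|_1\le C\delta_j$.

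Let $\tilde V=V\chi_{R_j}$. Since $b_j|R_j|\le4^d\delta_j$,
\begin{equation}\label{ends}
\|\tilde V(0)-U_{j+1}^\theta\|_1+\|\tilde V(t_j)-U_j^\theta\|_1\le C\delta_j.
\end{equation}
With $\K$ and $q$ formed from the flux $H$, we have for every $k$
\begin{align*}
\K(\tilde V,k)&=\K(V,k)+[q(b_j,k)-q(0,k)]\cdot D\chi_{R_j}\\
&\le d\sup_{[b_j,k_{j+1}]}|G'|\;|D_xV|+2\sup_{[0,b_j]}|H|\;|D\chi_{R_j}|=:\gamma.
\end{align*}
In the same way $\K(k,\tilde V)\le\gamma$. The total variation of $V(t)$ is at most $\Lambda_j$. Hence Step 3, \eqref{per} and \eqref{par} give $\gamma(\R^d\times(0,t_j))\le C\delta_j$. By Lemma \ref{kato}, $\|\tilde V(t_j)-\mathcal S_{t_j}\tilde V(0)\|_1\le C\delta_j$. Together with \eqref{ends} this proves \eqref{stage}.

\smallskip
\emph{Step 5: conclusion.} Let $\tau_j=\sum_{i\ge j}t_i$, which tends to $0$. By \eqref{stage} and the $L^1$ contraction, the limit
$$
u^\theta(t):=\lim_{j\to\infty}\mathcal S_{t-\tau_j}U_j^\theta
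$$
exists in $L^1$, locally uniformly for $t>0$. It is a nonnegative Kru\v zkov solution of unit mass, and
\begin{equation}\label{close}
\|u^\theta(t+\tau_j)-\mathcal S_tU_j^\theta\|_1\le C\delta_j\quad\text{for all }t\ge0.
\end{equation}
In particular $\mathcal S_tU_j^\theta\to u^\theta(t)$ for $t>0$, and $u^\theta(\tau_j)\stackrel*\rightharpoonup u_0$. For $\phi\in C_c^1$ the function $t\mapsto\int u^\theta(t)\phi$ has Lipschitz constant at most $L\|\nabla\phi\|_\infty$. So $u^\theta(t)\stackrel*\rightharpoonup u_0$ as $t\to0$, and $u^\theta$ is an entropy solution of $(CL)$.

Finally, for $\theta\ne\theta'$,
$$
\|U_j^\theta-U_j^{\theta'}\|_1=2\Big(1-\prod_{i=1}^d\min\{\theta_i,\theta_i'\}\Big)
$$
is positive and independent of $j$. By \eqref{close}, $u^\theta(\tau_j)\ne u^{\theta'}(\tau_j)$ for all large $j$.
\end{proof}

\end{document}
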